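# The longest time before wave breaking in the two-component Camassa–Holm shallow water system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth solution of the integrable two-component Camassa–Holm shallow water system can break only if its initial density vanishes somewhere. In this letter we determine how long such a solution can survive. First we show that, whatever its initial slope, it breaks before the time $(c_*+o(1))E$, where $E\to\infty$ is its energy and $c_*\approx2.76$ is given by elliptic integrals. Then we construct slowly varying solutions which show that the constant $c_*$ cannot be lowered.

---

The Camassa–Holm equation [1] is an integrable shallow water model whose smooth solutions may break: the wave stays bounded while its slope does not. McKean [2] characterized the data for which this happens, and Brandolese [3] found a sufficient condition involving a single point. The equation has the integrable two-component extension [4,5]

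$$m_t+2u_xm+um_x+\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad m=u-u_{xx}.\tag{1}$$

Constantin and Ivanov [6] derived (1) from the Green–Naghdi equations, with $u\to0$ and $\rho\to1$ as $|x|\to\infty$. Data $(u_0,\rho_0-1)\in H^3\times H^2$ determine a unique solution on a maximal interval $[0,T^*)$. This solution retains any higher Sobolev regularity and conserves the energy

$$E=\int\big[u^2+u_x^2+(\rho-1)^2\big]\,dx .$$

The lifespan $T^*$ is finite only if $u_x$ becomes unbounded from below [6–8].

It was proved in [6] that small data are global, and that breaking occurs if $\rho_0(x_0)=0$ and $u_0'(x_0)<-2\sqrt E$ at some point. Guan and Yin [7] and Gui and Liu [8] showed that $T^*=\infty$ whenever $\rho_0$ has no zero; see also [9]. Breaking therefore needs a *dry point*, that is, a zero $x_0$ of $\rho_0$. Hoang [10] weakened the slope condition at such a point to $u_0'(x_0)<-|u_0(x_0)|$. The resulting bounds on $T^*$ depend on the margin by which the slope condition holds.

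Here we make no assumption on the slope and find the optimal bound on $T^*$ in terms of $E$ alone. Put $\omega(\lambda)=\sqrt{1-\lambda^2}$ and

$$e(s)=\frac2\pi\int_{-1}^1\omega(\lambda)\sqrt{\big(\lambda(\lambda+s)\big)_+}\,d\lambda,\qquad e_*=\min_{0\le s\le1}e(s).\tag{2}$$

**Theorem.** *Let $\mathcal T(E)$ be the supremum of $T^*$ over all data in the above class that have a dry point and energy at most $E$. Then $\mathcal T(E)$ is finite for every $E$, and*

$$\lim_{E\to\infty}\frac{\mathcal T(E)}{E}=c_*:=\frac1{e_*}\approx2.76 .\tag{3}$$

For the upper bound we follow the time part of the Lax pair along the dry characteristic. A sum rule bounds its growth by the energy, while the absence of breaking forces a minimal rate of growth. The sum rule is of the type introduced in [11,12] and developed for the spectral problem of (1) in [13,14]. We derive the form that we need. For the lower bound we use the dispersionless limit of (1).

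We begin with the equations along characteristics. As in [3,10], we work with $A=u-u_x$ and $B=u+u_x$. Let $D=\partial_t+u\partial_x$ and

$$W_L=\frac14\int_{-\infty}^xe^{y-x}(A^2+\rho^2)\,dy,\qquad W_R=\frac14\int_x^\infty e^{x-y}(B^2+\rho^2)\,dy .$$

Then $u^2\le E/2$ and $0<W_L,W_R\le(1+E)/2$. An integration by parts gives

$$(1-\partial_x^2)^{-1}\big(u^2+\tfrac12u_x^2+\tfrac12\rho^2\big)=\tfrac12u^2+W_L+W_R,$$

so (1) implies $Du=W_L-W_R$, $D\rho=-\rho u_x$ and

$$DA=2W_L-\tfrac12(AB+\rho^2),\qquad DB=-2W_R+\tfrac12(AB+\rho^2).\tag{4}$$

Fix $T<T^*$ and consider the characteristic issuing from a dry point $x_0$. On it $\rho=0$ and $Du_x\le\frac12(u^2-u_x^2)$, whence

$$u_x-u\le 2/t+\sqrt{2E}.\tag{5}$$

By (4), $A$ can cross zero there only upwards, and $B$ only downwards. The symmetry $(x,u)\to(-x,-u)$ replaces $(A,B)$ by $(-B,-A)$. We may therefore assume that, for some $t_*\in[0,T]$,

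$$A\le0\ \text{ on }[0,t_*),\qquad B\le0\ \text{ on }(t_*,T].\tag{6}$$

We will also use the symmetry $(x,t)\to(-x,T-t)$, which interchanges $A$ with $B$ and the labels $L$ with $R$.

Next we introduce the Weyl functions. The spectral problem of (1) is $\psi_{xx}=\big(\frac14-\frac m{2k}-\frac{\rho^2}{4k^2}\big)\psi$. The substitution $w=k(\frac12-\psi_x/\psi)-\frac A2$ turns it into

$$k(w_x+w)=(w+A/2)^2+\rho^2/4 .\tag{7}$$

For large $|k|$, the contraction principle applied to the integral form of (7) gives a unique solution $w_L$ with $\sup_x|w_L|\le1$, and $w_L=W_L/k+O(k^{-2})$. It is the limit as $a\to-\infty$ of the solutions with $w(a)=0$. For $\operatorname{Im}k>0$ the flow of (7) preserves the closed lower half-plane, because $\operatorname{Im}w_x\le0$ at real $w$. Hence $w_L$ extends to all nonreal $k$, and

$$w_L=\int\frac{d\mu_L(\lambda)}{k-\lambda},$$

where $\mu_L\ge0$ has compact support and mass $W_L$. We define $w_R$ and $\mu_R$ in the same way, replacing $(w_x,A)$ in (7) by $(-w_x,B)$.

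By (4), (7) and the identity $\partial_xW_L+W_L=(A^2+\rho^2)/4$, the function $\Gamma=Dw_L-(k-u)w_L+w_L^2+W_L$ satisfies

$$\Gamma_x=\big((2w_L+A)/k-1\big)\Gamma .$$

For large $|k|$ it is bounded, so it vanishes. By analyticity and symmetry, for all nonreal $k$,

$$Dw_L=(k-u)w_L-w_L^2-W_L,\qquad -Dw_R=(k-u)w_R-w_R^2-W_R.\tag{8}$$

These are the equations for the Weyl functions of a Toda lattice; compare [15] for peakons. Note that $\tilde w=k-u-w_R$ solves the same equation in (8) as $w_L$.

We now prove the sum rule. Put $\ell_{L,R}(\lambda)=-\log|\operatorname{Im}w_{L,R}(\lambda+i0)|$, evaluated at $(x,t)=(x_0,0)$. With $C$ denoting absolute constants, we claim that

$$\frac2\pi\int_{-1}^1\omega\,(\ell_L+\ell_R)\,d\lambda\le E+C.\tag{9}$$

Only $\rho^2$ enters (7), so we may replace $\rho$ by $|\rho|$. Suppose first that $A$ and $\rho>0$ are step functions, with $(A,\rho)=(0,1)$ for $x<a$. Let $S(k)=\sqrt{k^2-1}\sim k$, and write $w=w_L$, $W=W_L$ and $\ell=-\log|\operatorname{Im}w(x,\lambda+i0)|$.

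For $x\le a$ we have $w=(k-S)/2$. For $x>a$, $w$ is the image of this under a Möbius map whose coefficients are analytic for $k\ne0$ and real for real $k$. So $w(\lambda+i0)$ is finite and nonreal for $0<|\lambda|<1$. Apart from finitely many $x$, the function $w$ is also finite at $\pm1$ and has finitely many poles $\lambda_j$. These are real, satisfy $|\lambda_j|>1$, and have residues $\mu_j>0$.

For small $k$ with $\operatorname{Im}k\ge0$, the flow on each step maps the lower half-plane into itself and has a fixed point close to $-(A+i\rho)/2$. By the Schwarz lemma, $w$ is bounded near $k=0$. For $k=i\epsilon$ the fixed point attracts at a rate of order $1/\epsilon$, so $w(i\epsilon)\to-(A+i\rho)/2$ inside each step. Cauchy's formula gives

$$Sw=W+\frac1\pi\int_{-1}^1\frac{\omega\operatorname{Re}w(\lambda+i0)}{\lambda-k}\,d\lambda+\sum_j\frac{S(\lambda_j)\mu_j}{k-\lambda_j}.$$

Take real parts at $k=i\epsilon$. The poles contribute negatively, since $\lambda_jS(\lambda_j)>0$. The imaginary part of (7) reads $2\operatorname{Re}w=\lambda(1-\ell_x)-A$, and the term $A$ drops out by parity. Thus

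$$\sqrt{1+\epsilon^2}\,|\operatorname{Im}w(i\epsilon)|\le W+\frac1{2\pi}\int_{-1}^1\omega\,(1-\ell_x)\frac{\lambda^2\,d\lambda}{\lambda^2+\epsilon^2}.$$

Integrating over $[a,x_0]$ and letting $\epsilon\to0$, we find

$$\frac2\pi\int_{-1}^1\omega\,\ell_L\,d\lambda\le\int_a^{x_0}(4W+1-2\rho)\,dx+C\le\int_{-\infty}^{x_0}\big[A^2+(\rho-1)^2\big]dx+C .$$

In general, approximate $A$ and $|\rho|$ in $L^2$ by uniformly bounded step functions of this kind. Then $w_L$ converges for large $|k|$, so $\mu_L$ converges weakly. The inequality persists, because $\mu\mapsto-\int\omega\log(d\mu_{\rm ac}/d\lambda)\,d\lambda$ is weakly lower semicontinuous [12, Section 5]. Adding the analogous inequality for $\ell_R$ gives (9), since

$$\int_{-\infty}^{x_0}A^2\,dx+\int_{x_0}^\infty B^2\,dx=\|u\|_{H^1}^2-2u(x_0)^2 .$$

From now on all quantities are evaluated along the dry characteristic. Let $M(k)$ be the transfer matrix over $[0,T]$ of the system

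$$y'=\begin{pmatrix}(k-u)/2&-W_L\\1&-(k-u)/2\end{pmatrix}y .$$

It is entire in $k$, real for real $k$, and has determinant one. Hence $\log\|M\|$ is nonnegative and subharmonic in $\mathbb C$. Put

$$\Phi_{L,R}(t,k)=\int_0^t\Big(\frac{k-u}2-w_{L,R}\Big)dt',\qquad G=\frac1{\tilde w-w_L}.$$

By (8), the vectors $(w_L,1)e^{-\Phi_L}$ and $(\tilde w,1)e^{\Phi_R}$ solve this system. Their Wronskian is constant, so

$$\Phi_R-\Phi_L=\log G(t)-\log G(0).\tag{10}$$

Writing $M$ in terms of these two solutions, we obtain

$$\big|\log\|M\|-|\operatorname{Re}\Phi_L(T)|\big|\le C\Lambda,\qquad \Lambda=\sum_{t\in\{0,T\}}\log\big(2+|w_L|+|\tilde w|+|G|\big).\tag{11}$$

Recall that a Herglotz function is an analytic map of the upper half-plane $\mathbb H$ into its closure. The functions $-w_L$, $\tilde w$ and $-G$ are Herglotz, and $|G|\le1/|\operatorname{Im}k|$. Therefore

$$\Lambda\le C\big[\log(2+E)+\log(2+|k|)+\log^+(1/|\operatorname{Im}k|)\big].$$

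For a Herglotz function $H$, the function $\log|H+2i|$ is positive and harmonic. By Fatou's lemma, the Poisson average of its boundary values is at most its value at $i$. This gives $\int_{-1}^1\Lambda(\lambda+i0)\,d\lambda\le C\log(2+E)$.

By (9), for almost every $\lambda\in(-1,1)$ the boundary values of $w_L$ and $\tilde w$ at $t=0$ are finite and nonreal. Since the system is real for $k=\lambda$, they remain so for all $t$, and (10) and (11) still hold. The Wronskian of each solution with its complex conjugate is constant as well, so

$$e^{2\operatorname{Re}\Phi_L(T)}\le|w_L(T)|\,e^{\ell_L},\qquad e^{-2\operatorname{Re}\Phi_R(T)}\le|\tilde w(T)|\,e^{\ell_R}.$$

As $\ell_L,\ell_R\ge-\Lambda$, it follows from (10) and (11) that $\log\|M\|\le\frac12(\ell_L+\ell_R)+C\Lambda$. Thus (9) yields

$$\frac4\pi\int_{-1}^1\omega\log\|M(\lambda)\|\,d\lambda\le E+C\log(2+E).\tag{12}$$

We next use the sign pattern (6). We claim that for every $\lambda_0>0$

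$$\int_0^{t_*}\mu_L\big([\lambda_0,\infty)\big)\,dt+\int_{t_*}^T\mu_R\big([\lambda_0,\infty)\big)\,dt\le C(\lambda_0)(1+E)^{3/4}.\tag{13}$$

By symmetry it is enough to treat the first term. The Laplace transform in $\tau$ of $g(t,\tau)=\int e^{\lambda\tau}d\mu_L>0$ is $w_L$. So (8) becomes

$$g_t=g_\tau-ug-g*g,\qquad g(t,0)=W_L,$$

where $(g*g)(\tau)=\int_0^\tau g(\tau-\tau')g(\tau')\,d\tau'$. Consequently $z(t)=\int_0^{t_*-t}g\,d\tau$ satisfies

$$z'\ge-W_L-uz-z^2,\qquad z(t_*)=0 .$$

By (4), the function $-A/2$ satisfies the corresponding equality, and it is nonnegative at $t_*$. Comparison backwards in time gives $z\le-A/2$. With (5) we get

$$\mu_L\big([\lambda_0,\infty)\big)\,\frac{e^{\lambda_0(t_*-t)}-1}{\lambda_0}\le\frac1t+\sqrt{E/2}.$$

We use this bound when $t$ is at distance at least $(1+E)^{-1/4}$ from both $0$ and $t_*$. For the remaining times we use $W_L\le(1+E)/2$. This proves (13).

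We can now reduce the upper bound to an extremal problem. Our aim is to show that *for every $\epsilon>0$ there is a constant $C_\epsilon$ such that $T^*\le(c_*+\epsilon)E+C_\epsilon$ for all data with a dry point.* If this fails, there are such solutions on intervals $[0,T_j]$, with $T_j\to\infty$ and $E_j/T_j\le e'<e_*$. Put

$$F_j=\Phi_L(T_j,\cdot)/T_j,\qquad \gamma_j=T_j^{-1}\log\|M_j\| .$$

Each $F_j$ is Herglotz, with $\operatorname{Im}F_j\ge\frac12\operatorname{Im}k$. Suppose for the moment that $F_j(i)$ is bounded, and pass to a locally uniform limit $F$. By (10), the limit is unchanged if $w_L$ is replaced by $w_R$ on $(t_*,T_j)$ in the definition of $\Phi_L$. Hence, by (13), the measure representing $F$ is supported in $(-\infty,0]$.

Extend $U=\operatorname{Re}F$ evenly to the lower half-plane. The $F_j$ are bounded in $L^1$ on bounded subsets of $\mathbb H$. By (11) and the sub-mean value inequality, the $\gamma_j$ are locally bounded. They converge in $L^1_{\rm loc}(\mathbb C)$ to a subharmonic function $\gamma$, which equals $|U|$ off the real axis.

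A compactly supported continuous density on the real axis has a continuous logarithmic potential. By the Riesz representation, integrals against such densities therefore pass to the limit. This applies both to $\gamma_j$ and to the translates $\gamma(\cdot+iy)$ as $y\to0$. So $\gamma=|U(\lambda+i0)|$ almost everywhere on the real axis, and (12) gives

$$I(F):=\frac4\pi\int_{-1}^1\omega\,|U(\lambda+i0)|\,d\lambda\le e'.\tag{14}$$

If $F_j(i)$ were unbounded, we could apply the same argument to a subsequence of $F_j/|F_j(i)|$. The limit would be nonzero, real on $(0,1)$, and have zero real part there, which is impossible.

It remains to contradict (14). We will show the following.

*Let $F$ be a Herglotz function whose measure is supported in $(-\infty,0]$, with $\lim_{y\to\infty}F(iy)/(iy)\ge\frac12$. If $|U|$ extends to a subharmonic function $\gamma$ on $\mathbb C$, then $I(F)\ge e_*$.*

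After dividing $F$ by a constant, we may assume that the limit equals $\frac12$. The Herglotz representation and the sub-mean value inequality give $\gamma\le C_F(1+|k|)$. Since $U$ is locally bounded, $F$ is locally in every Hardy class $H^p$ with $p<\infty$. Its measure is therefore $V\,d\lambda/\pi$, where $V=\operatorname{Im}F(\lambda+i0)\in L^p_{\rm loc}$. For real $f\in L^{3/2}(-1,1)$ with $\int f=0$, the antisymmetry of the Hilbert transform gives

$$\int_{-1}^1 fU\,d\lambda=\frac12\int_{-1}^1\lambda f\,d\lambda-\frac1\pi\int_{-\infty}^0\chi V\,d\lambda,\qquad \chi(\lambda)=\mathrm{p.v.}\!\int_{-1}^1\frac{f(\lambda')}{\lambda'-\lambda}\,d\lambda' .\tag{15}$$

We first determine the sign of $U$. Let $\Omega$ be a component of $\{U\ne0\}$ in $\mathbb H$. Let $\gamma_\Omega$ equal $\gamma$ on $\Omega$ and on its mirror image, and zero elsewhere. Being locally bounded and subharmonic, $\gamma$ has a locally square integrable gradient, and so does $\gamma_\Omega$. Testing $\Delta\gamma\ge0$ against $\phi\min(\gamma_\Omega/\epsilon,1)$, with $\phi\ge0$, and letting $\epsilon\to0$ shows that $\gamma_\Omega$ is subharmonic.

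Now $F(k)/k\to\frac12$ uniformly in each sector $\theta\le\arg k\le\pi-\theta$. So two components $\Omega_\pm$, on which $\pm U>0$, fill all but $o(R^2)$ of the area of the half-disc of radius $R$. For any other component $\Omega$, the sub-mean value inequality would give

$$\sup_{|k|\le R}\gamma_\Omega\le o(1)\sup_{|k|\le2R}\gamma_\Omega .$$

This is incompatible with linear growth. Thus $\Omega_\pm$ are the only components.

By the maximum principle, $U$ has no critical point on its zero set, and this set is a single arc. Along the arc $\operatorname{Im}F$ is strictly monotone. It tends to $\infty$ at one end and to some $h\ge0$ at the other. We use the theorems of Koebe and Lindelöf [16]: if a nonconstant Herglotz function has a limit along a path tending to the boundary, then the path ends at a point, and the function has the same angular limit there. Hence the arc joins $\infty$ to a real point $-c$, where $F$ has angular limit $ih$.

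It follows that $U<0$ near $(-\infty,-c)$ and $U>0$ near $(-c,\infty)$. Since $\Delta U=-2V'(\lambda)\,\delta(\operatorname{Im}k)$ and $\Delta\gamma\ge0$, the function $V$ is nondecreasing on the first interval and nonincreasing on the second. The angular limit shows that both one-sided limits of $V$ at $-c$ equal $h$. We claim that

$$0\le V\le h\le\tfrac\pi4\max(c,0).\tag{16}$$

Only the last inequality remains to be proved. If $c\le0$ then $h=0$, so we may assume that $c,h>0$. Put $c'=4h/\pi$. The Schwarz–Christoffel map

$$\Theta(k)=\frac12\int_0^k\sqrt{\frac{\zeta+c'}{\zeta}}\,d\zeta$$

takes $\mathbb H$ onto $\mathbb H\setminus\{\operatorname{Re}\zeta\le0,\ \operatorname{Im}\zeta\le h\}$, and takes $(-c',0)$ onto the vertical side.

Let $p(k)$ be the harmonic measure of $(-c',0)$ at $\Theta^{-1}(F(k))$ where this is defined, and zero elsewhere. The function $F$ omits the segment $[0,ih]$, so $p$ is continuous, bounded and subharmonic in $\mathbb H$. Its boundary values vanish almost everywhere outside $(-c,0)$. Indeed, $F>0$ almost everywhere on $(0,\infty)$, while $V\le h$ on $(-\infty,-c)$ and $U<0$ nearby. So $p$ is at most the harmonic measure of $(-c,0)$. At $k=iy$ with $y\to\infty$, the two are asymptotic to $c'/(\pi y)$ and $c/(\pi y)$. Hence $c'\le c$, which proves (16).

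Two cases now arise. To treat them, let $\langle\cdot\rangle$ denote the mean with respect to $\frac8\pi\sqrt{\lambda(1-\lambda)}\,d\lambda$ on $(0,1)$. Then

$$4e(s)=\big\langle\sqrt{(1+\lambda)(\lambda+s)}\big\rangle+(1-s)^2\big\langle\sqrt{\nu(1+\nu)}\big\rangle,\qquad \nu=s+(1-s)\lambda .\tag{17}$$

Both integrands are concave, so Jensen's inequality gives

$$e_*\le e(\tfrac45)\le\tfrac14\big(\sqrt{1.95}+\tfrac1{25}\sqrt{1.71}\big)<0.363 .$$

Suppose first that $c<\frac17$, and take $f=\omega\operatorname{sgn}\lambda$ in (15). Then $\chi<0$ for $|\lambda|\ge1$, while for $0<|\lambda|<1$

$$\chi=2\omega\log\frac{1+\omega}{|\lambda|}-2\le(2-\lambda^2)\log\frac2{|\lambda|}-2 .$$

The right-hand side decreases in $|\lambda|$ and vanishes at some $b\in(0.59,0.6)$. Its integral over $(0,b)$ is $(2b-b^3/3)\log(2/b)-b^3/9<1.34$. By (15) and (16),

$$I(F)\ge\frac4\pi\Big(\frac13-\frac1\pi\cdot\frac\pi{28}\cdot1.34\Big)>0.363>e_* .$$

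Suppose next that $c\ge\frac17$, so that $U\ge0$ on $(-\frac17,0)$. For $s\in(0,1)$ put $Q(k)=\sqrt{k(k+s)}\sim k$ and $J=(-1,-s)\cup(0,1)$, and define

$$Y(k)=\int_J\frac{\omega|Q|}{\lambda-k}\,d\lambda,\qquad Z=Y+\pi QS .$$

The jumps of the two terms of $Z$ cancel on the negative axis. Comparing the behaviour at infinity, we find

$$Z(k)=2\int_0^1\frac{\omega Q}{\lambda-k}\,d\lambda+\pi\Big(k^2+\frac{sk}2-\frac{s^2}8-\frac12\Big).$$

In particular $Z$ is convex on $(-\infty,0)$, and

$$\frac{Z(-s)}\pi=\frac14\Big\langle\sqrt{\frac{1+\lambda}{\lambda+s}}\Big\rangle+\frac{3s^2}8-\frac12 .$$

The square root lies between $\sqrt{2/(1+s)}$ and $1/\sqrt s$. Hence $Z(-s)$ is negative for $s=\frac34$ and positive for $s=\frac45$. Fix $s\in(\frac34,\frac45)$ with $Y(-s)=Z(-s)=0$.

To estimate $Z(-\frac17)$, we use $\sqrt{(1+\lambda)(\lambda+s)}\le\lambda+\frac{1+s}2$ and

$$\frac1\pi\int_0^1\frac{\sqrt{\lambda(1-\lambda)}}{\lambda+1/7}\,d\lambda=\frac{9-4\sqrt2}{14}<0.2388 .$$

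They give

$$\frac{Z(-1/7)}\pi\le0.2388\Big(s+\frac57\Big)-\frac14+\frac1{49}-\frac s{14}-\frac{s^2}8<0 ,$$

because the middle expression decreases for $s\ge\frac34$ and is less than $-0.003$ at $s=\frac34$. By convexity, $Z>0$ on $(-\infty,-s)$ and $Z<0$ on $(-s,-\frac17]$. Moreover $Y$ increases on $(-s,0)$, so it is positive there.

The function $X=Y/Q$ is $O(k^{-2})$ at infinity. It equals $\int_{-1}^1f(\lambda)(\lambda-k)^{-1}d\lambda$, where $\pi f=\operatorname{Im}X(\lambda+i0)$. Explicitly,

$$f=\omega\operatorname{sgn}\lambda\ \text{ on }J,\qquad f=-\frac Y{\pi|Q|}=-\omega-\frac Z{\pi|Q|}\ \text{ on }(-s,0).$$

Thus $f\le0$ on $(-\frac17,0)$ and $|f|\le\omega$ elsewhere, so that $fU\le\omega|U|$. The expansion of $X$ at infinity gives $\int f=0$ and $\int\lambda f=\int_J\omega|Q|=\frac\pi2e(s)$.

Finally, $\chi=\operatorname{Re}X$ vanishes on $(-s,0)$. It equals $Z/Q<0$ on $(-1,-s)$ and $Y/Q<0$ on $(-\infty,-1)$. So (15) yields $I(F)\ge e(s)\ge e_*$. In both cases (14) is contradicted, and the upper bound is proved.

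We now show that the constant is attained. For slowly varying waves, (1) reduces to

$$u_t+3uu_x+\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,\tag{18}$$

which is the classical shallow water system for the velocity $2u$ and the depth $u^2+\rho^2$. With $u=(r-q)/2$ and $\rho=\sqrt{rq}$, it follows from

$$r_t+c_+r_x=0,\qquad q_t+c_-q_x=0,\qquad c_+=\tfrac12(3r-q),\quad c_-=\tfrac12(r-3q).$$

Fix $s\in(0,1)$ and a small $\epsilon>0$. We will construct a smooth solution of (18) for $0\le t\le1$ which has a dry point, equals $(0,1)$ for large $|x|$, and satisfies

$$\int\big[u^2+(\rho-1)^2\big]dx=e(s)+O(\epsilon)\quad\text{at }t=0.\tag{19}$$

Choose smooth nondecreasing functions $r(\alpha)$ and $q(\beta)$ on $[0,\infty)$. Let $\sqrt r$ be smooth, with $r=0$ near $0$ and $r=1$ for $\alpha\ge\epsilon$. Let $q=s$ for $\beta\le1+\epsilon$ and $q=1$ for $\beta\ge1+2\epsilon$. Solve the linear Goursat problem

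$$(r+q)t_{\alpha\beta}+\tfrac32(r't_\beta+q't_\alpha)=0,\qquad t(\alpha,0)=-\alpha,\quad t(0,\beta)=\beta .$$

This equation is the compatibility condition for $x_\beta=c_+t_\beta$ and $x_\alpha=c_-t_\alpha$, which define $x$ once we set $x(0,0)=0$. The functions $P_1=-(r+q)^{3/2}t_\alpha$ and $P_2=(r+q)^{3/2}t_\beta$ satisfy

$$\partial_\beta P_1=\frac{3r'P_2}{2(r+q)},\qquad \partial_\alpha P_2=\frac{3q'P_1}{2(r+q)} .$$

Their boundary data are at least $s^{3/2}$, so Picard iteration gives $P_1,P_2\ge s^{3/2}$.

Consequently each level set of $t$ with value in $[0,1]$ is a graph over $\alpha\ge0$. Along it $\beta\to\infty$, and $dx/d\alpha=(r+q)|t_\alpha|$ is bounded below by a positive constant. We thus obtain a smooth solution in the region $0\le t\le1$, $x\ge-st/2$. It has $(r,q)=(0,s)$ near the line $x=-st/2$, and $(r,q)=(1,1)$ for large $x$. We extend it to the left of this line by the symmetry $(x,t)\to(-s/2-x,1-t)$.

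To prove (19), put $\kappa_\lambda=\sqrt{((\lambda-r)(\lambda+q))_+}$. Cauchy's formula for $S(k)\sqrt{(k-r)(k+q)}$ at $k=0$ gives

$$u^2+(\rho-1)^2=\frac2\pi\int_{-1}^1\frac{\omega\,\kappa_\lambda}{|\lambda|}\,d\lambda\qquad(0\le r,q\le1).\tag{20}$$

For nonreal $k$, direct differentiation shows that $\kappa=\sqrt{k^2-2uk-\rho^2}$ obeys $\kappa_t+((u+k)\kappa)_x=0$. Taking real parts as $k\to\lambda+i0$, we find that $n_\lambda(t)=\int_{-st/2}^\infty\kappa_\lambda\,dx$ satisfies

$$n_\lambda(1)-n_\lambda(0)=\lambda\sqrt{(\lambda(\lambda+s))_+}\,.$$

By symmetry and (20), the integral in (19) equals

$$\frac2\pi\int_{-1}^1\frac{\omega}{|\lambda|}\big(n_\lambda(0)+n_\lambda(1)\big)\,d\lambda=e(s)+\frac4\pi\int_0^1\frac\omega\lambda\big(n_\lambda(0)+n_{-\lambda}(1)\big)\,d\lambda .$$

The characteristic speeds are at most $\frac32$ in absolute value. Hence, on the right of the dry line, the sets $\{r<1\}$ at $t=0$ and $\{q<1\}$ at $t=1$ have length $O(\epsilon)$. Only these sets contribute to the last integral, which is therefore $O(\epsilon)$ by (20). This proves (19).

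Call this solution $(\bar u,\bar\rho)$, and solve (1) with the data $(\bar u,\bar\rho)(\delta x,0)$. In the variables $(\delta x,\delta t)$ the first equation becomes

$$(1-\delta^2\partial_x^2)u_t+3uu_x+\rho\rho_x=\delta^2\big(uu_{xx}+\tfrac12u_x^2\big)_x ,$$

and the second is unchanged. The pair $(\bar u,\bar\rho)$ satisfies this equation up to $O(\delta^2)$ in $H^2$. Put $v=u-\bar u$, $\eta=\rho-\bar\rho$ and

$$N^2=\|v\|_{H^2}^2+\delta^2\|v_x\|_{H^2}^2+\|\eta\|_{H^2}^2 .$$

Differentiate the equations for $v$ and $\eta$ up to twice, and multiply by the corresponding derivatives of $v$ and $\eta$. The highest coupling terms combine into $\int\rho\,(\eta_{xx}v_{xx})_x=-\int\rho_x\eta_{xx}v_{xx}$. The highest transport terms are integrated by parts in the same way. The terms carrying $\delta^2$, apart from the residual, are bounded by $\bar C(1+\|v_x\|_\infty)\delta^2\|v\|_{H^3}^2$; the cubic one of highest order reduces to a multiple of $\delta^2\int v_xv_{xxx}^2$. Hence

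$$(N^2)'\le\bar C(1+N)N^2+\bar C\delta^2N,\qquad N(0)=0,$$

where $\bar C$ depends on $(\bar u,\bar\rho)$ but not on $\delta$.

For small $\delta$, Gronwall's inequality gives $N=O(\delta^2)$ as long as the solution exists and $t\le1$. So $u_x$ stays bounded, and in the original variables $T^*>1/\delta$. The data have a dry point, and their energy is

$$\delta^{-1}\big(e(s)+O(\epsilon)+O(\delta^2)\big).$$

Every large value of the energy is obtained for some small $\delta$. Letting $\delta\to0$, then $\epsilon\to0$, and finally minimizing over $s$, we get $\liminf_{E\to\infty}\mathcal T(E)/E\ge1/e_*$. This completes the proof of the theorem.

The two halves of the proof also show that the minimum in (2) is attained at the zero $s\in(\frac34,\frac45)$ of $Z(-s)$ found above. Bounding the concave integrands in (17) below by their chords, and their means above by Jensen's inequality, gives $e_*\approx0.362$, attained near $s=0.78$. The constants $C_\epsilon$ were obtained by compactness, and our argument does not determine the size of the $o(E)$ correction to $\mathcal T(E)$.

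### References

[1] R. Camassa and D. D. Holm, Phys. Rev. Lett. **71**, 1661 (1993).

[2] H. P. McKean, Asian J. Math. **2**, 867 (1998); Comm. Pure Appl. Math. **57**, 416 (2004).

[3] L. Brandolese, Comm. Math. Phys. **330**, 401 (2014).

[4] P. J. Olver and P. Rosenau, Phys. Rev. E **53**, 1900 (1996).

[5] M. Chen, S.-Q. Liu and Y. Zhang, Lett. Math. Phys. **75**, 1 (2006).

[6] A. Constantin and R. I. Ivanov, Phys. Lett. A **372**, 7129 (2008).

[7] C. Guan and Z. Yin, J. Differential Equations **248**, 2003 (2010).

[8] G. Gui and Y. Liu, J. Funct. Anal. **258**, 4251 (2010).

[9] K. Grunert, *Blow-up for the two-component Camassa–Holm system*, arXiv:1401.6569.

[10] D.-T. Hoang, *The local criteria for blowup of the Dullin–Gottwald–Holm equation and the two-component Dullin–Gottwald–Holm system*, arXiv:1408.1741.

[11] P. Deift and R. Killip, Comm. Math. Phys. **203**, 341 (1999).

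[12] R. Killip and B. Simon, Ann. of Math. **158**, 253 (2003).

[13] J. Eckhardt, A. Kostenko and T. Kukuljan, *On the absolutely continuous spectrum of generalized indefinite strings II*, arXiv:1906.05106.

[14] J. Eckhardt and A. Kostenko, *Trace formulas and inverse spectral theory for generalized indefinite strings*, arXiv:2311.01189.

[15] R. Beals, D. H. Sattinger and J. Szmigielski, Comm. Pure Appl. Math. **54**, 91 (2001).

[16] E. F. Collingwood and A. J. Lohwater, *The Theory of Cluster Sets* (Cambridge University Press, 1966).
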